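# Adding a boundary to a conformal net: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpi, Kawahigashi and Longo proved that a two-dimensional conformal net which irreducibly extends $\mathcal A\otimes\mathcal A$, with $\mathcal A$ completely rational, admits boundary conditions. They also proved that there are finitely many irreducible ones, and that all of them occur in a single GNS representation. We give a short, direct proof. It rests on one identity, $v^*ev=1$, together with locality and dilations. It needs only the split property for $\mathcal A$ and finiteness of the index of the extension, and it shows that this index bounds the number of irreducible boundary conditions.

## 1. Introduction

**Known results.** Longo and Rehren defined boundary CFT (BCFT) nets on the half-plane and showed that each is locally isomorphic to a net on the whole plane [LR04, LR09]. The converse, with finiteness and exhaustion, is due to Carpi, Kawahigashi and Longo [CKL, Theorems 5.1, 5.7, 6.1]. Kong and Runkel had earlier obtained related results for modular tensor categories [KR].

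For maximal extensions, Bischoff, Kawahigashi and Longo later gave a finer classification using Q-systems and the full centre [BKL]. Gui constructed Cardy-type theories on a strip for arbitrary conformal nets, using Connes fusion [G]. To my knowledge, the simplest previous proof for a general extension is that of [CKL].

**What is new.** We keep three ideas from [CKL]: the choice of state, the use of a single generator to prove cyclicity, and the use of the Pimsner–Popa inequality for exhaustion. The rest of that proof, which runs through more than a dozen lemmas and propositions, is replaced as follows.

| Task | In [CKL] | Here |
|---|---|---|
| Build a covariant net | Universal C\*-algebras; a local group representation on a wedge; extension to the half-plane | One gluing over a strip on which the whole group acts |
| Obtain a representation of $\mathcal A$ on the circle | A modular-theoretic characterization of the vacuum representation, and an extension result of [KLM] | Locality, used once at each edge of the strip |
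| Positive energy | Covariance and positivity theorems for sectors, and uniqueness of the implementation [GL] | One commutator estimate |
| Finite decomposition | Izumi's theory of inclusions of simple C\*-algebras [I] | One norm inequality |

No result of [CKL] is used. The argument also proves more. Strong additivity and finiteness of the $\mu$-index are not needed, the summands have multiplicity one, and their number is at most the index.

## 2. Setting and statement

### Geometry

Let $G$ be the universal cover of the Möbius group. It acts on the universal cover $\mathbb R$ of $S^1=\mathbb R/2\pi\mathbb Z$ by increasing maps that commute with the shift by $2\pi$. The *light ray* is $(-\pi,\pi)$, with coordinate $u=\tan(\theta/2)$. On it the translations and dilations act by $\tau_tu=u+t$ and $\delta_ru=ru$.

Intervals are open and non-empty, and $I<J$ means $\sup I<\inf J$. Define the strip and its double cones by
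$$\Sigma=\{(\theta,\theta'):\theta<\theta'<\theta+2\pi\},\qquad \mathcal K=\{I\times J: I<J<I+2\pi\}.$$
The group $G$ acts diagonally on both.

With $u=t-x$ and $u'=t+x$, the Minkowski plane is $M=(-\pi,\pi)^2$ and the half-plane $x>0$ is $M_+=M\cap\Sigma$. Let $\mathcal K_+$ consist of the $O\in\mathcal K$ with closure in $M_+$. Every member of $\mathcal K$ can be rotated into $\mathcal K_+$. We use two elementary observations.

**(G1)** Say that $I_1\times J_1$ *surrounds* $I_2\times J_2$ if $I_1,I_2,J_2,J_1$ are disjoint and occur in this order. Such double cones are spacelike separated and lie in a common member of $\mathcal K$. Every spacelike pair in $\mathcal K_+$ has this form and lies in a common member of $\mathcal K_+$.

**(G2)** Suppose an object is attached to each $O\in\mathcal K$ and does not change when $O$ is enlarged. Then it is independent of $O$, because a non-empty intersection of two double cones is a double cone and $\Sigma$ is connected. The same holds for $\mathcal K_+$.

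### The nets

Let $\mathcal A$ be a local Möbius covariant net on $S^1$. It has a Hilbert space $\mathcal H_0$, a positive-energy representation $U_0$, a unique vacuum $\Omega_0$ and a vacuum state $\omega_0$. For an interval $I\subset\mathbb R$ of length less than $2\pi$, we write $\mathcal A(I)$ for the algebra of its image in $S^1$.

We assume that $\mathcal A$ is **split**. Thus, for $I\times J\in\mathcal K$, the map $a\otimes a'\mapsto aa'$ extends to an isomorphism
$$m:\mathcal A(I)\otimes\mathcal A(J)\to\mathcal A(I)\vee\mathcal A(J).$$

Let $\mathcal B_2$ be an irreducible, local, $G\times G$-covariant, positive-energy net on $M$, with data $\mathcal H_2,U_2,\Omega_2$. Suppose it contains $\mathcal A\otimes\mathcal A$ as a covariant subnet $\mathcal A_2$. This means that $\mathcal H_2\supset\mathcal H_0\otimes\mathcal H_0$, that $\Omega_2=\Omega_0\otimes\Omega_0$, and that restriction to this subspace identifies $U_2$ with $U_0\otimes U_0$ and $\mathcal A_2(I\times J)$ with $\mathcal A(I)\otimes\mathcal A(J)$. Put $\alpha_g=\operatorname{Ad}U_2(g,g)$.

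We assume that $\mathcal A_2(O)\subset\mathcal B_2(O)$ is an irreducible subfactor of **finite index** $d$. By covariance, $d$ does not depend on $O$. We leave aside the trivial case $\mathcal A=\mathbb C$, in which $\mathcal B_2=\mathbb C$.

If $\mathcal A$ is completely rational, then it is split by definition and the index is automatically finite ([KLM, KL2]; see also [KL1, Prop. 2.3]). This is also the starting point of [CKL], so our hypotheses cover theirs.

### Boundary conditions

A *representation* of $\mathcal B_2|_{M_+}$ is a family $\pi=(\pi_O)_{O\in\mathcal K_+}$ of normal unital representations of the factors $\mathcal B_2(O)$ on one Hilbert space, compatible with inclusions. By (G1), its image is a local net.

A *boundary condition* is such a representation together with the following data.

- **(a)** A locally normal representation $\sigma$ of $\mathcal A$ on the light ray, such that $\pi_O(a\otimes a')=\sigma(a)\sigma(a')$.
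- **(b)** A strongly continuous unitary representation $U$ of $G$, with positive generator of translations, such that
$$U(g)\pi_O(b)U(g)^*=\pi_{gO}(\alpha_g(b))$$
whenever some path $g_s$ from $1$ to $g$ has all $g_sO\in\mathcal K_+$.
- **(c)** A $U$-invariant unit vector $\Omega$ that is cyclic and separating for every $\pi_O(\mathcal B_2(O))$.

Two boundary conditions are *equivalent* if a unitary intertwines their representations $\pi$ and $U$.

The nets $O\mapsto\pi_O(\mathcal B_2(O))$ are the BCFT nets based on $\mathcal A$ that are covariantly locally isomorphic to $\mathcal B_2|_{M_+}$, with $\pi$ as the local isomorphism. In [CKL], $\sigma$ is also required to extend to the circle. Here this is part of the conclusion.

**Theorem.** *Under the assumptions above, the following hold.*

1. *There is a boundary condition $(\pi,\sigma,U,\Omega)$ whose vacuum state on each $\mathcal B_2(O)$ is*
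$$\varphi_O=\omega_0\circ m\circ\varepsilon,$$
*where $\varepsilon:\mathcal B_2(O)\to\mathcal A_2(O)$ is the conditional expectation.*
2. *It is the direct sum of pairwise inequivalent irreducible boundary conditions $\pi_1,\dots,\pi_n$, with $1\le n\le d$. In each of them the vacuum is unique up to a phase, and $\sigma$ extends to a covariant representation of $\mathcal A$ on $S^1$.*
3. *Every boundary condition is equivalent to the direct sum of a subfamily of $\pi_1,\dots,\pi_n$. In particular, every irreducible one is equivalent to exactly one $\pi_i$.*

On the right wedge, $\pi$ is the GNS representation of the state used in [CKL]. Being covariant, it is therefore their representation $\tilde\pi_\varphi$. So the theorem contains their Theorems 5.1, 5.7 and 6.1. Inequivalence in part 2 refers to the representations; their image nets may still be equivalent.

## 3. Standard facts

Besides basic von Neumann algebra theory and the mean ergodic theorem, we use three standard facts.

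**(F1) Chiral nets** [BGL, GL]. Each $\mathcal A(I)$ is a type III factor for which $\Omega_0$ is cyclic and separating. The algebras of the bounded intervals of the light ray whose closures avoid $0$ generate $B(\mathcal H_0)$. Indeed, they generate the factors of the two half-lines, which are each other's commutants.

**(F2) Two-dimensional nets** [BGL; KL2, §2]. The nets $\mathcal A_2\subset\mathcal B_2$ extend covariantly to the Einstein cylinder, and hence to all $O\in\mathcal K$. The vector $\Omega_2$ is cyclic and separating for each $\mathcal B_2(O)$. By the Bisognano–Wichmann property and Takesaki's theorem, there is a faithful normal conditional expectation $\varepsilon:\mathcal B_2(O)\to\mathcal A_2(O)$ with
$$\varepsilon(b)\Omega_2=e_2b\Omega_2,$$
where $e_2$ is the projection onto $\mathcal H_0\otimes\mathcal H_0$. This formula shows that $\varepsilon$ is compatible with inclusions and commutes with $\alpha_g$.

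**(F3) Finite index** [LR95, (2.5) and (2.17)]. Let $\varepsilon:P\to N$ be a conditional expectation of index $d<\infty$ between infinite factors. Then $b^*b\le d\,\varepsilon(b^*b)$ for all $b\in P$ (the Pimsner–Popa inequality). Moreover, there is $v\in P$ with
$$v^*v=d\cdot 1,\qquad b=v^*\varepsilon(vb)=\varepsilon(bv^*)v\quad(b\in P).$$
Our $v$ is $\sqrt d$ times the isometry of [LR95].

Choose such an element $v_O\in\mathcal B_2(O)$ for each $O\in\mathcal K$. Then $v_O^*e_2v_O=1$, as one checks on the dense subspace $\mathcal B_2(O)\Omega_2$. Apply this identity to $b\Omega_2$ with $b$ in a larger algebra. Since $\Omega_2$ is separating, we get
$$b=v_O^*\varepsilon(v_Ob)=\varepsilon(bv_O^*)v_O\qquad\text{for all } b\in\mathcal B_2(\tilde O),\ \tilde O\supset O. \tag{1}$$
The second equality is the adjoint of the first, applied to $b^*$.

We also recall Mautner's lemma and its proof.

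**Lemma.** *In a strongly continuous unitary representation $V$ of $G$, every finite-dimensional dilation-invariant subspace consists of $G$-fixed vectors.*

*Proof.* The subspace is spanned by common eigenvectors $\xi$ of the dilations. For these,
$$\|V(g)\xi-\xi\|=\|V(\delta_rg\delta_r^{-1})\xi-\xi\|.$$
If $g$ is a translation, then $\delta_rg\delta_r^{-1}\to1$ as $r\to0$. If $g$ is a special conformal transformation, the same holds as $r\to\infty$. So both subgroups fix $\xi$, and they generate $G$. ∎

## 4. Proof of the theorem

### Step 1. The representation

The states $\varphi_O$, $O\in\mathcal K$, are normal and faithful. They are compatible with inclusions, and $\varphi_{gO}\circ\alpha_g=\varphi_O$. Let $\mathcal H_O$ be the completion of $\mathcal B_2(O)$ in the norm $\varphi_O(b^*b)^{1/2}$.

For $O\subset\tilde O$, inclusion induces an isometry $j_{\tilde O,O}:\mathcal H_O\to\mathcal H_{\tilde O}$. **It is onto.** Indeed, the norm of $x\in\mathcal A_2(\tilde O)$ is $\|m(x)\Omega_0\|$, so $\mathcal A_2(O)$ is dense in $\mathcal A_2(\tilde O)$ by (F1). Hence $v_O^*\mathcal A_2(O)$ is dense in $v_O^*\mathcal A_2(\tilde O)$, which equals $\mathcal B_2(\tilde O)$ by (1).

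The unitaries $j$ compose as the inclusions do. So the constant maps $j_{O_1,O_1\cap O_2}\,j_{O_2,O_1\cap O_2}^{-1}$ are the transition functions of a flat Hilbert bundle over $\Sigma$. Since $\Sigma$ is convex, the flat sections trivialize this bundle. (This is the usual monodromy argument; for nets, compare [BR, RV].)

We may therefore identify all the $\mathcal H_O$ with one Hilbert space $\mathcal H$, in such a way that every $j$ becomes the identity. The GNS representations $\pi_O$ are then compatible with inclusions. They have a common GNS vector $\Omega$, which is cyclic and separating for each
$$\mathcal B(O):=\pi_O(\mathcal B_2(O)).$$

For $g\in G$, define a unitary by
$$U(g)\pi_O(b)\Omega=\pi_{gO}(\alpha_g(b))\Omega,\qquad b\in\mathcal B_2(O).$$
By (G2) it is independent of $O$. It follows that $U$ is a representation of $G$ fixing $\Omega$, and that the covariance identity in (b) holds for all $g\in G$ and $O\in\mathcal K$.

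To see continuity, choose $\tilde O$ containing the closure of $O$. For $g$ near $1$,
$$\langle\pi_O(c)\Omega,U(g)\pi_O(b)\Omega\rangle=\varphi_{\tilde O}(c^*\alpha_g(b)).$$
This is continuous in $g$, so $U$ is strongly continuous.

Again by (G2), the isometry $m(x)\Omega_0\mapsto\pi_O(x)\Omega$, $x\in\mathcal A_2(O)$, is independent of $O$. We use it to regard $\mathcal H_0$ as a subspace of $\mathcal H$, with projection $e$. Then
$$\Omega=\Omega_0,\qquad U|_{\mathcal H_0}=U_0,\qquad \pi_O(x)|_{\mathcal H_0}=m(x)\quad(x\in\mathcal A_2(O)). \tag{2}$$

Fix $O_0=(-2,-1)\times(1,2)$, in the coordinate $u$, and put $v=\pi_{O_0}(v_{O_0})$. Since $\varphi_O\circ\varepsilon=\varphi_O$, we have $e\,\pi_O(b)\Omega=\pi_O(\varepsilon(b))\Omega$. So (F3) gives
$$v^*ev=1,\qquad\|v\|^2=d. \tag{3}$$

### Step 2. The two chiral copies coincide

Let $L\subset\mathbb R$ be an interval of length less than $2\pi$. For $a\in\mathcal A(L)$ put
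$$\lambda_L(a)=\pi_{L\times J}(a\otimes1),\qquad\rho_L(a)=\pi_{I\times L}(1\otimes a).$$
These do not depend on $J$ or $I$, since any two admissible choices lie in a third. They are normal representations, compatible with inclusions of intervals. By (2),
$$\lambda_L(a)\Omega=\rho_L(a)\Omega=\rho_{L+2\pi}(a)\Omega=a\Omega_0.$$

Choose intervals $I<I_1<L<J_1<J<I+2\pi$. Then $O=I\times J$ surrounds both $L\times J_1$ and $I_1\times L$. By (G1), $\lambda_L(a)-\rho_L(a)$ commutes with $\mathcal B(O)$. It annihilates the cyclic vector $\Omega$, so it is zero.

Next choose $L<I_1<I<J<J_1<L+2\pi$. Now $I\times J$ is surrounded by both $L\times J_1$ and $I_1\times(L+2\pi)$. The same argument gives $\lambda_L=\rho_{L+2\pi}$.

Thus $\sigma_L:=\lambda_L=\rho_L$ depends only on the image of $L$ in $S^1$. It is a $U$-covariant representation of $\mathcal A$ on the circle, and it satisfies (a).

### Step 3. The energy is positive

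The idea is to dilate $v$ to spacelike infinity, in the spirit of charge transport in [DHR].

Write $T(t)=U(\tau_t)$ and $D(r)=U(\delta_r)$. For $c\in\mathcal B(O_0)$ put $c_r=D(r)cD(r)^*$. The double cone $\delta_rO_0$ eventually surrounds any given $O\in\mathcal K_+$. Hence, for each such $O$,
$$c_r\text{ commutes with }\mathcal B(O)\text{ for all large }r. \tag{4}$$

Fix $t$ and $b\in\mathcal B(O_0)$, and put $b'=T(t)bT(t)^*$. For large $r$, the operator $v_r$ commutes with $b$ and $b'$. Since $\tau_t\delta_r=\delta_r\tau_{t/r}$, we get
$$[T(t),v_r]\,b\Omega=b'\,(T(t)-1)\,v_r\Omega=b'\,D(r)\,(T(t/r)-1)\,v\Omega\ \longrightarrow\ 0\qquad(r\to\infty).$$
The commutators are uniformly bounded, so they tend to zero strongly.

The projection $e$ commutes with $U$, so (3) gives $v_r^*ev_r=1$. Therefore
$$v_r^*\,eT(t)\,v_r=T(t)+v_r^*e\,[T(t),v_r]\ \longrightarrow\ T(t)\quad\text{strongly}.$$
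By dominated convergence, $v_r^*eT(f)v_r\to T(f)$ for every $f\in L^1(\mathbb R)$, where $T(f)=\int f(t)T(t)\,dt$.

Suppose that $\int f(t)\exp(its)\,dt=0$ for all $s\ge0$. Then $eT(f)=0$, because $U_0$ has positive energy. Hence $T(f)=0$. So the generator of $T$ has spectrum in $[0,\infty)$. This proves part 1.

### Step 4. Decomposition

Let $W=\{u<0<u'\}$ be the right wedge. Define
$$\mathcal R=\bigvee_{O\in\mathcal K_+}\mathcal B(O),\qquad\mathcal R_W=\bigvee_{\overline O\subset W}\mathcal B(O),\qquad Z=\mathcal R_W'.$$

Let $p\ne0$ be a projection in $Z$. For $\overline O\subset W$, both $p$ and $e$ commute with $\pi_O(\mathcal A_2(O))$. By (2) and (F1), $epe$ is therefore a scalar on $\mathcal H_0$, namely $\|p\Omega\|^2$. Since $p$ commutes with $v$, (3) gives
$$1=\|p\|=\|v^*pep\,v\|\le d\,\|pep\|=d\,\|epe\|=d\,\|p\Omega\|^2. \tag{5}$$
So $Z$ contains at most $d$ mutually orthogonal non-zero projections, and it is finite-dimensional.

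Dilations preserve $W$, hence also $Z\Omega$. By the Lemma, $Z\Omega$ lies in the space $\mathcal H^G$ of $G$-fixed vectors.

For the reverse inclusion we use the usual averaging argument. Let $E$ be the projection onto the dilation-fixed vectors. Let $C=\mathcal R_W\cap\mathcal R'$, which is an abelian subalgebra of $Z$. For $c\in\mathcal B(O_0)$, let $z$ be a weak limit point of
$$\frac1R\int_0^Rc_{\exp s}\,ds\qquad(R\to\infty).$$
Then $z\in C$ by (4), and $z\Omega=Ec\Omega$ by the mean ergodic theorem. The vectors $Ec\Omega$ are dense in $E\mathcal H$, and $C\Omega$ is finite-dimensional. Hence
$$Z\Omega\subset\mathcal H^G\subset E\mathcal H\subset C\Omega\subset Z\Omega.$$
The vector $\Omega$ is separating for $Z$, so $Z=C$. Since $C\subset\mathcal R'\subset Z$, we conclude that
$$\mathcal R'=Z\ \text{ is abelian},\qquad\mathcal H^G=Z\Omega. \tag{6}$$

Let $p_1,\dots,p_n$ be the minimal projections of $Z$; by (5), $n\le d$. By (6), the restrictions $\pi_i$ of $\pi$ to $p_i\mathcal H$ are irreducible and pairwise inequivalent.

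For $g$ near $1$ and $b\in\mathcal B(O_0)$, the invariance of $p_i\Omega$ gives
$$U(g)p_ib\Omega=U(g)bU(g)^*\,p_i\Omega=p_iU(g)b\Omega.$$
So $p_i$ commutes with $U$. It then commutes with every $\mathcal B(O)$, $O\in\mathcal K$, and hence with $\sigma$ on the whole circle.

The vector $p_i\Omega$ is cyclic in $p_i\mathcal H$ for every local algebra, and so it is separating by locality. By (6) it spans the fixed vectors in $p_i\mathcal H$. This proves part 2.

### Step 5. Exhaustion

Let $(\pi',\sigma',U',\Omega')$ be any boundary condition, on a Hilbert space $\mathcal H'$. We first show that the state $\omega'=\langle\Omega',\sigma'(\cdot)\Omega'\rangle$ equals $\omega_0$.

Let $L$ be a bounded interval of the light ray containing $0$, and let $a\in\mathcal A(L)$. Put
$$\bar a_R=\frac1R\int_0^R\operatorname{Ad}U_0(\delta_{\exp(-s)})(a)\,ds\ \in\mathcal A(L).$$
By the mean ergodic theorem and the Lemma, $\bar a_R\Omega_0\to\omega_0(a)\Omega_0$. The $\bar a_R$ are bounded and $\Omega_0$ is separating, so $\bar a_R\to\omega_0(a)1$ strongly. By (a)–(c), $\omega'$ is normal on $\mathcal A(L)$ and dilation invariant. Hence $\omega'(a)=\omega'(\bar a_R)\to\omega_0(a)$.

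By (a) and normality, $\Omega'$ therefore induces the state $\omega_0\circ m$ on each $\mathcal A_2(O)$, $O\in\mathcal K_+$. The Pimsner–Popa inequality now gives
$$\|\pi'_O(b)\Omega'\|^2\le d\,\omega_0\big(m(\varepsilon(b^*b))\big)=d\,\|\pi_O(b)\Omega\|^2.$$
So $S\pi_O(b)\Omega=\pi'_O(b)\Omega'$ defines a bounded operator $S:\mathcal H\to\mathcal H'$ with dense range.

By (G2), $S$ is independent of $O\in\mathcal K_+$, so it intertwines $\pi$ and $\pi'$. By (b), it intertwines $U(g)$ and $U'(g)$ for $g$ near $1$, and hence for all $g$.

The polar part of $S$ is thus a unitary equivalence from $p\mathcal H$ onto $\mathcal H'$, where $p$ is the support of $S^*S\in\mathcal R'$. By (6), $p$ is the sum of some of the $p_i$. This proves part 3 and the theorem. ∎

## 5. Complements

The proof is complete. For comparison with the literature, we add three further properties:

- the joint irreducibility axiom of [LR04], so that the $\pi_i$ are BCFT nets in the original sense;
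- the inner implementation of $G$, as in [CKL, Corollary 5.6];
- automatic covariance of a local isomorphism, so that part 3 exhausts the Morita class of [CKL, §6] whether or not covariance is included in its definition.

**Joint irreducibility.** Let $\mathcal S$ be the von Neumann algebra generated by $\sigma$ on the light ray. By (1), $\mathcal S\vee\mathcal B(O)$ does not change when $O\in\mathcal K_+$ is enlarged. By (G2) it equals $\mathcal R$, which acts irreducibly on each $p_i\mathcal H$.

**The unitaries $U(g)$ lie in $\sigma(\mathcal A)''$.** Let $Q=\sigma(\mathcal A)'$ be the commutant of $\sigma$ on the circle, and let $y\in Q$. If $O\supset O_0$ and $b\in\mathcal B(O)$, then the second equality in (1) gives
$$\|yb\Omega\|\le\sqrt d\,\|b\|\,\|yv\Omega\|.$$
The double cones with closure in $W$ form a directed set. By Kaplansky's density theorem, the inequality extends to all $b\in\mathcal R_W=\bigoplus_iB(p_i\mathcal H)$.

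By (5), every unit vector equals $b\Omega$ for some such $b$ with $\|b\|\le\sqrt d$. Hence $\|y\|\le d\,\|yv\Omega\|$. This bounds the number of mutually orthogonal non-zero projections in $Q$, so $Q$ is finite-dimensional.

The action $\operatorname{Ad}U$ on $Q$ preserves the trace that equals $1$ on minimal projections. It is therefore a finite-dimensional unitary representation of $G$, which is trivial by the Lemma. So $U(g)\in Q'=\sigma(\mathcal A)''$. If $\mathcal A$ is strongly additive, this algebra is already generated by the $\pi_O(\mathcal A_2(O))$ with $\overline O\subset W$.

**Covariance of the local isomorphism is automatic.** Suppose $(\pi',\sigma',U',\Omega')$ satisfies the identity in (b) for $b\in\mathcal A_2(O)$, and otherwise only
$$U'(g)\,\pi'_O(\mathcal B_2(O))\,U'(g)^*=\pi'_{gO}(\mathcal B_2(gO)).$$
Then
$$\beta_g=\alpha_g^{-1}\circ(\pi'_{gO})^{-1}\circ\operatorname{Ad}U'(g)\circ\pi'_O$$
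is an automorphism of $\mathcal B_2(O)$ fixing $\mathcal A_2(O)$ pointwise. It is pointwise weakly continuous along each path allowed in (b).

Put $w_g=v_O^*\beta_g(v_O)$. By (F3), for $b\in\mathcal B_2(O)$,
$$bw_g=v_O^*\,\varepsilon(v_Obv_O^*)\,\beta_g(v_O)=v_O^*\,\beta_g(v_Ob)=w_g\,\beta_g(b).$$
So $w_g$ commutes with $\mathcal A_2(O)$, and it is a scalar by irreducibility. Either $w_g=0$, or $\beta_g=\mathrm{id}$ and $w_g=d$. Since $w_1=d$, continuity forces $\beta_g=\mathrm{id}$ along the path. Thus (b) holds in full.
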